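\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\centerline{\Large\bf $K_{3,3}$ subdivisions with an}
\smallskip
\centerline{\Large\bf unsubdivided spanning tree}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that every internally $4$-connected non-planar graph other than $K_5$
contains a subdivision of $K_{3,3}$ in which the five edges of some spanning tree
of $K_{3,3}$ are not subdivided. In a bipartite graph all nine paths of such a
subdivision are odd. The result therefore strengthens the conclusion of a theorem
of Thomas and Whalen and removes its hypothesis that the graph be bipartite.
The number five is best possible, and the statement is false for $3$-connected graphs.
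\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. By Kuratowski's
theorem~\cite{Kur}, a non-planar graph contains a subdivision of $K_5$ or $K_{3,3}$.
More can be said about that subdivision when the graph is well connected,
beginning with the following standard fact.

\begin{theorem}\label{thm:hex}
Every $3$-connected non-planar graph other than $K_5$ contains a subdivision of $K_{3,3}$.
\end{theorem}

We are interested in the lengths of the paths in such a subdivision.
Apart from the last term, the next definition follows~\cite{TW}.

\begin{definition}
A \emph{hex} of a graph is a subgraph that is a subdivision of $K_{3,3}$.
Its six vertices of degree three are its \emph{feet}, and the nine paths corresponding
to the edges of $K_{3,3}$ are its \emph{segments}. A hex is \emph{odd} if all its
segments have odd length. It is \emph{compact} if five of its segments are single
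edges that form a tree on the six feet.
\end{definition}

Kelmans~\cite{Kel} and Thomassen~\cite{ThoRef} proved that the hex in
Theorem~\ref{thm:hex} can be chosen so that three disjoint segments are single edges.
Three is the limit for $3$-connected graphs. Indeed, replace each vertex of $K_{3,3}$
by a triangle, keeping the graph cubic. A hex then has at most one foot in each triangle,
so its segments of length one form a matching.

We call a graph \emph{internally $4$-connected} if it is $3$-connected, it has at least
five vertices, no three vertices separate two sets of size at least two from each other,
and no vertex of degree three lies in a triangle. For bipartite graphs the last condition
is vacuous, and the definition is that of Thomas and Whalen~\cite{TW}.
Motivated by Pfaffian orientations, they proved the following, and showed that
$3$-connectivity does not suffice.

\begin{theorem}\label{thm:TW}
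If a bipartite graph is internally $4$-connected and not planar, then it has an odd hex.
\end{theorem}

Related work includes the characterization of planar bipartite graphs by an excluded
bipartite minor~\cite{CKNNS}, which does not yield an odd hex, and the study of odd hexes
in braces in~\cite{GW}. We know of no earlier strengthening of Theorem~\ref{thm:TW}.
Our main result shows that it is a consequence of a statement that involves no parity at all.

\begin{theorem}\label{MainThm}
Every internally $4$-connected non-planar graph other than $K_5$ has a compact hex.
\end{theorem}

In a bipartite graph, the tree of a compact hex forces the two classes of feet into
opposite color classes. This gives Theorem~\ref{thm:TW} in a stronger form.

\begin{corollary}
Every internally $4$-connected non-planar bipartite graph has an odd hex in which at most
four segments have more than one edge.
\end{corollary}

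The number five in Theorem~\ref{MainThm} cannot be increased under any connectivity
hypothesis, even for bipartite graphs. There are highly connected bipartite graphs of girth
at least eight, and in them any six vertices span at most five edges. The example above shows
that internal $4$-connectivity cannot be replaced by $3$-connectivity.

The proof does not use Theorem~\ref{thm:TW}. Section~\ref{sec:lemmas} contains the local
arguments. In Section~\ref{sec:proof} we deduce that a counterexample has no cycle of length
four and must have a triangle, and we then eliminate the triangles.

\section{Lemmas}\label{sec:lemmas}

We write $G\setminus X$ for deletion, and $N(X)$ for the set of vertices outside $X$ with a
neighbor in $X$. If $P$ is a path, then $P^\circ$ is obtained by deleting its ends, and $aPb$
is its subpath from $a$ to $b$. Such symbols are concatenated in the usual way.
A \emph{tripod} is a subdivision of $K_{1,3}$; it has a \emph{center} and three \emph{ends}.
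A \emph{counterexample} is an internally $4$-connected non-planar graph on at least six
vertices with no compact hex.

A \emph{separation} is a partition $(A,S,B)$ of the vertex set with no edge between $A$ and $B$.
Given partitions $(A,S,B)$ and $(A',S',B')$, and $P\in\{A,B\}$, $Q\in\{A',B'\}$, put
$S_{PQ}=(S'\cap P)\cup(S\cap S')\cup(S\cap Q)$. If both partitions are separations, then
$N(P\cap Q)\subseteq S_{PQ}$. We have
\begin{equation}\label{eq:corner}
|S_{AA'}|+|S_{BB'}|=|S|+|S'|,\qquad |S_{AA'}|+|S_{AB'}|\ge |S|+2|S'\cap A|,
\end{equation}
and the relations obtained from these by symmetry.

In applications of Menger's theorem a vertex may be the origin of two paths, in which case it
counts twice in a cut. We use the augmenting form of that theorem~\cite{Per}: if a system of
disjoint paths to a set $H$ is not largest possible, then there is a larger one whose ends in
$H$ include the old ends. We also need the two paths theorem~\cite{Sey,Tho2}, in the form
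of~\cite[(2.4)]{RST}.

\begin{theorem}\label{thm:2paths}
Let $s_1,s_2,s_3,s_4$ be distinct vertices of a graph $F$. Suppose that $|N(X)|\ge4$ for every
$X\subseteq V(F)-\{s_1,s_2,s_3,s_4\}$ with $|X|\ge2$. Then either $F$ has disjoint paths from
$s_1$ to $s_3$ and from $s_2$ to $s_4$, or $F$ can be drawn in a disc with $s_1,s_2,s_3,s_4$
on the boundary in this order.
\end{theorem}

Given distinct vertices $x,y,z$, a path is \emph{full} (for $x,y,z$) if it avoids them and
includes a neighbor of each. Most of our hexes come from the next observation.

\begin{lemma}\label{lem:full}
If a graph has three disjoint full paths, one of which is a single vertex, then it has a compact hex.
\end{lemma}
\begin{proof}
On each path choose a neighbor of each of $x,y,z$. The middle one of these three (not necessarily
distinct) vertices is the center of a tripod with ends $x,y,z$, and in that tripod it is adjacent
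to one of the ends. The three tripods form a compact hex.
\end{proof}

Let $G$ be a counterexample. A \emph{patch} is a set $X$ of at least two vertices such that $G[X]$
is connected, $|N(X)|=4$ and $X\cup N(X)\ne V(G)$, together with a drawing in a disc of the graph
$F_X$ formed by the edges with an end in $X$. The drawing must meet the boundary precisely in
$N(X)$, say in the order $s_1,s_2,s_3,s_4$. Choose a path from $s_1$ to $s_2$ in $F_X$ with interior
in $X$ so that the region between it and the boundary arc $s_1s_2$ is minimal. Since $G$ is
$3$-connected, nothing is drawn inside that region. We call this path the \emph{side} from $s_1$
to $s_2$, and define the other three sides similarly.

\begin{lemma}\label{lem:patch}
Let $X$ be a patch in a counterexample $G$, and suppose that the side $T$ from $s_1$ to $s_2$ is
disjoint from the side from $s_4$ to $s_3$. Let $F$ be a subgraph of $G$ obtained from $F_X$ by
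adding neither, one or both of the edges $s_4s_1$, $s_2s_3$.
\begin{enumerate}
\item[\rm(a)] If $s_1$ or $s_2$ has degree at least two in $F$, then $T$ has exactly one internal vertex $b$.
\item[\rm(b)] If both do, then each has exactly one neighbor in $F$ other than $b$. These neighbors
$r,r'$ are distinct, and $N(b)=\{s_1,s_2,r,r'\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The path $T$ is induced in $F$, since the ends of a chord would separate $G$. Choose a path $T'$ from
$s_4$ to $s_3$ in $F\setminus V(T)$ so that the region between $T$ and $T'$ is minimal. Suppose a
component $Y$ of $F\setminus V(T\cup T')$ lies in this region. It has at most one neighbor on $T'$,
and so at least two on $T$. Let $p,q$ be the first and last of these. The vertices of $Y$, those of
$(pTq)^\circ$, and those drawn between them form a set with at most three neighbors. One of $s_3,s_4$
and a vertex outside $X\cup N(X)$ are neither in this set nor adjacent to it. So the set is a single
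vertex of degree three, which forms a triangle with $p$ and $q$, a contradiction.

Hence for $a\in V(T)$ the set $R(a)$ of neighbors of $a$ in $F\setminus V(T)$ lies on $T'$.
It is non-empty if $a$ is internal to $T$. Since $G$ is non-planar, Theorem~\ref{thm:2paths} gives
disjoint paths in $G\setminus X$ from $s_1$ to $s_3$ and from $s_2$ to $s_4$. Together with $T$ and
$T'$ they form a cycle $C$.

Let $a,b,c$ be consecutive on $T$, and suppose that $r\in R(a)$ and $r'\in R(c)$. By planarity
$R(b)\subseteq V(rT'r')$. If some $r''\in R(b)$ is internal to $rT'r'$, then $C$ and the edges
$ar,br'',cr'$ form a compact hex. So $R(b)\subseteq\{r,r'\}$. Thus $b$ is in a triangle and has degree
at least four, whence $r\ne r'$ and $R(b)=\{r,r'\}$. This determines $r$ and $r'$, so $R(a)=\{r\}$ and
$R(c)=\{r'\}$. Neither $a$ nor $c$ is internal to $T$, for it would have degree three and lie in a
triangle. Both assertions follow.
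\end{proof}

A \emph{cross} on a cycle $s\ell tm$ of length four is a pair $(L,L')$ of disjoint paths, each of length
at least two, where $L$ joins $s$ to $t$ and $L'$ joins $\ell$ to $m$. Let $K(L)$ be the set of vertices
that lie on paths from $\ell$ to $m$ in $G\setminus V(L)$. Maximizing such a chain of blocks is a
familiar device in the study of non-separating paths; compare~\cite{CY}.

\begin{lemma}\label{lem:cross}
Let $(L_0,L')$ be a cross on a cycle $s\ell tm$ in a counterexample $G$. Then there is a cross $(L,L')$
with $K(L_0)\subseteq K(L)$ such that the neighbor $u$ of $s$ on $L$ satisfies one of the following:
\begin{enumerate}
\item[\rm(i)] $u$ is adjacent to $\ell$ and $m$, and has degree four if $L=sut$;
\item[\rm(ii)] $N(u)=\{s,\ell,c,u'\}$ and $N(u')=\{s,m,c,u\}$, where $u'\notin\{s,\ell,t,m\}$, both $u$
and $u'$ have degree four, and either $c=t$ or $c$ is not adjacent to $s$.
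\end{enumerate}
\end{lemma}
\begin{proof}
Choose a cross $(L,L')$ with $K=K(L)\supseteq K(L_0)$ maximal. Then $|K|\ge3$, and $G[K]+\ell m$ is
$2$-connected. Let $G'$ be obtained from $G\setminus K$ by deleting the edge $st$, if present.
Call a path from $s$ to $t$ in $G'$ a \emph{route}. Adding an ear preserves $2$-connectivity, so the
maximality of $K$ gives the following.

\medskip\noindent
(A) \emph{Every route meets every connected subgraph of $G'$ that has two neighbors in $K$.}

\medskip\noindent
(B) \emph{The second vertex $u$ of a route $R$ has no neighbor in $K-\{\ell,m\}$.}

\medskip\noindent
To see (B), suppose that $R'$ is a path from $\ell$ to $m$ in $G[K]$ through such a neighbor. Then $s$,
$(R')^\circ$ and $R\setminus\{s,u\}$ are full for $\ell,m,u$, contrary to Lemma~\ref{lem:full}.

Let $s=c_0,c_1,\dots,c_n=t$ be the vertices common to all routes, in order. A \emph{piece} is a component
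of $G'\setminus\{c_0,\dots,c_n\}$. Neither a piece nor an edge of $G'$ joins non-consecutive vertices $c_i$.
By (A) and $3$-connectivity, every piece is adjacent to $c_{i-1}$ and $c_i$ for some $i$; we say that it
belongs to \emph{link} $i$. A piece with only one neighbor in $K$ is a vertex of degree three, and two such
pieces of one link have different neighbors in $K$. By (A), a piece with two or more neighbors in $K$ is
the only piece of its link. In both cases $c_{i-1}c_i\notin E(G')$. So each link has one of three types:
\begin{itemize}
\item[(E)] there are no pieces, and $c_{i-1}c_i\in E(G')$;
\item[(S)] there are at least two pieces, all of them vertices of degree three;
\item[(P)] there is a single piece, with vertex set $X$ say, and there are internally disjoint paths
$P_1,P_2$ from $c_{i-1}$ to $c_i$ through $X$.
\end{itemize}

Consider type (P). The component of $G[X]\setminus V(P_2)$ containing $P_1^\circ$ and the component of
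$G[X]\setminus V(P_1)$ containing $P_2^\circ$ cover $X$. By (A) each has at most one neighbor in $K$. So $X$
has exactly two neighbors $k,k'\in K$. By (A) and Theorem~\ref{thm:2paths}, $X$ is a patch with boundary order
$c_{i-1},k,c_i,k'$. No vertex of $X$ lies both on a side at $k$ and on a side at $k'$, as it would belong to
both $P_1$ and $P_2$. By Lemma~\ref{lem:patch}(a) the sides have the form
\[
c_{i-1}pk,\qquad kqc_i,\qquad c_{i-1}p'k',\qquad k'q'c_i,
\]
where $\{p,q\}\cap\{p',q'\}=\emptyset$. By Lemma~\ref{lem:patch}(b), if $p\ne q$ then $q$ is adjacent to $p$
and $q'$, and if $p'\ne q'$ then $q'$ is adjacent to $p'$ and $q$.

For type (S), let $p=q$ and $p'=q'$ be two pieces, and let $k,k'$ be their neighbors in $K$; choose them with
$\{k,k'\}\ne\{\ell,m\}$ if possible. For both types, one of $c_i$, $qc_i$, $q'c_i$, $qq'c_i$ is a path $Q$
that avoids $p,p'$ and includes a neighbor of each.

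Suppose first that link $1$ is not of type (E), and use this notation for it. By (B) we may assume that
$k=\ell$ and $k'=m$. Since $sp\ell$ is a triangle, the type is (P). Apply Lemma~\ref{lem:patch}(b) to the
side $\ell qc_1$, with the edge $s\ell$ added. It gives $p=q$ and $N(p)=\{s,\ell,c_1,q'\}$. Symmetrically,
$p'=q'$ and $N(p')=\{s,m,c_1,q\}$. Thus (ii) holds for any route with second vertex $p$.

So we may assume that link $1$ has type (E). Then $c_1\ne t$. If $c_1$ is adjacent to both $\ell$ and $m$,
then (i) holds by (B). Assume not. Then link $2$ is not of type (E), for by (B) the vertex $c_1$ would have
degree two, or have degree three and lie in a triangle. We use the above notation for link~$2$.

If $\{k,k'\}=\{\ell,m\}$, we may assume that $k=\ell$ and that $\ell$ is not adjacent to $c_1$. Then $c_1$ and
the pieces of link $2$ form a patch with boundary order $s,\ell,c_2,m$ and with disjoint sides $sc_1p\ell$ and
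$mq'c_2$. Adding the edge $ms$, we contradict Lemma~\ref{lem:patch}(a).

Hence $\{k,k'\}\ne\{\ell,m\}$. Let $Z$ be a cycle of $G[K]+\ell m$ through $k$ and $k'$. After possibly
exchanging $\ell$ and $m$, there is a path $R$ in $G[K]\setminus m$ that includes $k,k',\ell$. Indeed, if $Z$
contains both $\ell$ and $m$, we may assume $m\notin\{k,k'\}$ and take $Z\setminus m$. Otherwise we may assume
$m\notin V(Z)$, and we go from $\ell$ to $Z$ avoiding $m$ and then around $Z$. Now $c_1$, $R$ and
$Q\cup c_2Ltm$ are full for $s,p,p'$, contrary to Lemma~\ref{lem:full}.
\end{proof}

The remaining lemmas concern graphs with no cycle of length four.

\begin{lemma}\label{lem:small}
Let $G$ have minimum degree at least three, no cycle of length four, and no vertex of degree three in a
triangle. Let $X\subseteq V(G)$ with $|N(X)|\le4$.
\begin{enumerate}
\item[\rm(a)] If $|X|=2$, then $X$ consists of adjacent vertices of degree three, and $N(X)$ is a stable set
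of four vertices, each with exactly one neighbor in $X$.
\item[\rm(b)] If $G$ has no triangle and $|X|\in\{3,4\}$, then $G[X]$ consists of two disjoint edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Two vertices have at most one common neighbor. So in (a) some vertex of $X$ has only two neighbors in $N(X)$.
It has degree three, is adjacent to the other vertex of $X$, and shares no neighbor with it. The rest of (a) follows.

In (b) the graph $G[X]$ is a forest, and vertices at distance one or two in it have no common neighbor in $N(X)$.
A component that is a star on three or four vertices would need five neighbors. If $G[X]$ were a path on four
vertices, its ends would have the same two neighbors in $N(X)$. So all components have at most two vertices.
An isolated vertex would share two neighbors with a vertex of another component, by~(a).
\end{proof}

A separation $(A,S,B)$ is \emph{essential} if $|S|\le4$ and $|A|,|B|\ge3$. A vertex is \emph{free} if it belongs
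to $S$ for no essential separation. We find free vertices by uncrossing, in the manner of Mader~\cite{Mad}.

\begin{lemma}\label{lem:free}
A counterexample of girth at least five has a free vertex with at most one neighbor that is not free.
\end{lemma}
\begin{proof}
Let $(A,S,B)$ be essential; then $|S|=4$. We claim that $|A|,|B|\ge5$. If $|A|\le4$, then by Lemma~\ref{lem:small}
the set $A$ induces two edges $aa',bb'$. We may number $S$ so that the neighbors of $a,a',b,b'$ in $S$ are
$\{s_1,s_2\}$, $\{s_3,s_4\}$, $\{s_1,s_3\}$, $\{s_2,s_4\}$, respectively. A component of $G[B]$ has at least three
neighbors, so by symmetry there is a path from $s_1$ to $s_4$ through $B$. This path, the paths $as_2b'$ and $bs_3a'$,
and the cycle $as_1bb's_4a'$ form a compact hex. The claim follows.

We may assume that an essential separation $(A,S,B)$ exists, and we choose it with $|A|$ minimum. Then $G[A]$ is
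connected, since otherwise a smallest component could be moved to $B$. No two vertices of a three-vertex path in $G[A]$
have a common neighbor in $S$, so some vertex of $A$ has at most one neighbor in $S$. It therefore suffices to show that
every vertex of $A$ is free.

Suppose $(A',S',B')$ is essential and $S'\cap A\ne\emptyset$. If $|S_{PQ}|\le3$ then $|P\cap Q|\le1$, and if
$|S_{AQ}|\le4$ then $|A\cap Q|\le2$ by minimality. We use~\eqref{eq:corner} repeatedly.
If $|S_{AA'}|,|S_{AB'}|\ge5$, then $|S_{BA'}|,|S_{BB'}|\le3$ and $|S'\cap B|\le1$, so $|B|\le3$.
If $|S_{AA'}|\le4$ and $|S_{AB'}|\ge5$, then $|S_{BA'}|\le3$ and $|S\cap A'|\le1$, so $|A'|\le4$.
Both are impossible, and so by symmetry $|S_{AA'}|,|S_{AB'}|\le4$. Hence $|S'\cap A|\le2$.

As $|A|\ge5$, we may assume that $|A\cap A'|=2$ and $A\cap B'\ne\emptyset$. By Lemma~\ref{lem:small}(a), $S_{AA'}$ is
stable, and each vertex of $S'\cap A$ has at most one neighbor in each of $A\cap A'$ and $A\cap B'$. So each vertex of
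$S'\cap A$ has a neighbor in $S\cap B'$. Thus $S_{AB'}$ is not stable, and consequently $A\cap B'=\{p\}$ and
$S'\cap A=\{w,w'\}$ for some $p$ and distinct $w,w'$. The vertex $p$ is adjacent to all but at most one vertex of
$S_{AB'}$, and every edge within $S_{AB'}$ is incident with the exceptional vertex $b$. It follows that $b\in S\cap B'$
and that $pwbw'$ is a cycle, a contradiction.
\end{proof}

For the rest of this section $G$ is a counterexample of girth at least five, $v$ is a free vertex, and $J=G\setminus v$.
We shall use the following.

\medskip\noindent
$(*)$ \emph{Let $x\in N(v)$, and let $A\subseteq V(J)-\{x\}$ contain a neighbor $a$ of $x$. If $|N_J(A)|\le3$ and at least
three vertices of $J$ lie outside $A\cup N_J(A)$, then $A=\{a\}$ and $|N_J(A)|=3$.}

\medskip\noindent
Indeed, $|A|\le2$ since $v$ is free. If $|A|=2$, then by Lemma~\ref{lem:small}(a) the set $N(A)$ is stable and contains both
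$v$ and $x$, which is impossible. Finally, $a$ is not adjacent to $v$.

Let $H$ be a set of vertices. A \emph{fork} from a vertex $a\notin H$ to $H$ is a path through $a$ that meets $H$ precisely in
its two ends. The ends are its \emph{landings}, and $a$ divides it into two \emph{prongs}. If $a\in H$, the fork from $a$ is
the one-vertex path $a$, with landing $a$.

\begin{lemma}\label{lem:fork}
Let $z\in N(v)$, let $Z=N_J(z)$, and let $H\subseteq V(J)-\{z\}$.
\begin{enumerate}
\item[\rm(a)] If $a,b\in Z$ are distinct, $b\notin H$ and $|H|\ge4$, then $J\setminus\{z,b\}$ has a fork from $a$ to $H$. The end
of any path in $J\setminus\{z,b\}$ from $a$ to $H$ with no other vertex in $H$ can be prescribed as a landing.
\item[\rm(b)] Let $|H|\ge6$, and let $R$ be a path in $J$ from $z$ to $c\in H$ with no other vertex in $H$. Then $J\setminus z$ has
two disjoint forks from vertices of $Z$ to $H$, one of which lands at $c$.
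\end{enumerate}
\end{lemma}
\begin{proof}
If there is no fork in (a), then some set $\{z,b,r\}$ separates $a$ from $H$ in $J$. By $(*)$ the vertex $a$ is adjacent to $b$,
giving a triangle. The second assertion of (a) follows by augmentation.

For (b), suppose first that $Z\cap H\ne\emptyset$. Choose $b\in Z\cap H$, with $b=c$ if possible, as one of the forks. To get the
other, apply (a) to $H-\{b\}$. Here $a$ is any other vertex of $Z$ if $b=c$, and is the second vertex of $R$ otherwise.

Now let $Z\cap H=\emptyset$, and write $N'$ for neighborhoods in $J\setminus z$. Call a set $A\subseteq V(J)-H-\{z\}$ \emph{narrow} if
$|A\cap Z|\ge2$ and $|N'(A)|\le3$. Suppose there are no two disjoint forks from $Z$ to $H$ in $J\setminus z$. By Menger's theorem and
(a), every two vertices of $Z$ lie in a narrow set. No narrow set $A$ includes $Z$, for then $A\cup\{z\}$ would show that $v$ is not free.
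If distinct maximal narrow sets $A,A'$ share a vertex $a\in Z$, then $|N'(A\cup A')|\ge4$. By submodularity $|N'(A\cap A')|\le2$, and so
$A\cap A'=\{a\}$ by $(*)$.

It follows that there are distinct $a,b,d\in Z$ and maximal narrow sets $A,A',A''$ whose pairwise intersections are $\{a\},\{b\},\{d\}$.
Let $U$ be the union of these three sets. The sets $N'(a),N'(b),N'(d)$ are disjoint, and together they contain at least six vertices. Each
of these vertices lies in at least one of $N'(A),N'(A'),N'(A'')$, and in at least two if it is not in $U$. Hence $|N'(U)|\le9-6=3$, contrary
to maximality.

So two disjoint forks exist, and we may assume that neither lands at $c$. If $R$ meets one of them, follow $R$ from $c$ until it first does so,
and divert a prong along this subpath to $c$. Otherwise use (a) to obtain a fork from the second vertex of $R$ to the union of $H$ and the two
forks, with $c$ as a landing. If its other landing is on an old fork, extend it along that fork to $H$. The resulting fork is disjoint from one
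of the old forks.
\end{proof}

\begin{definition}
A \emph{frame} at $v$ is a quadruple $(x,y,z,C)$ with the following properties. The vertices $x,y,z$ are distinct neighbors of $v$, and $C$ is a
cycle of $J\setminus z$, the union of two paths $C_1,C_2$ from $x$ to $y$. The component $D$ of $J\setminus V(C)$ containing $z$ has a neighbor in
each of $A_1=C_1^\circ$ and $A_2=C_2^\circ$. A vertex of $C$ is \emph{attached} if it has a neighbor in $D$. We write $x_i$ and $y_i$ for the
neighbors of $x$ and $y$ on $C_i$; they are distinct since the girth is at least five.
\end{definition}

We now find a frame and improve it until it yields a compact hex. The shortening in the next proof is the legless tripod argument of~\cite{RST}.

\begin{lemma}\label{lem:claw}
There is a hex in which $v$ is a foot and the three segments at $v$ are edges. Consequently, for any ordering $x,y,z$ of the other ends of these
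edges, there is a frame $(x,y,z,C)$ at $v$.
\end{lemma}
\begin{proof}
Let $H$ be a hex, which exists by Theorem~\ref{thm:hex}. Suppose a path $Q$, meeting $H$ only in its ends, joins an internal vertex $u$ of a segment
$P$ to a vertex $u'$ outside $P$. Then $H\cup Q$ has a hex that includes $Q$ and has $u$ as a foot. Indeed, if $u'$ is on a segment sharing a foot
with $P$, delete the part of that segment between this foot and $u'$. Otherwise delete a segment joining $P$ to the segment containing $u'$.

If $v\notin V(H)$, take three paths from $v$ to $H$, disjoint except for $v$. If they end at the three feet of one class, then $v$ can replace a foot.
Otherwise two of them put $v$ on a hex, either by rerouting a segment or by the previous paragraph. If $v$ is internal to a segment, then by
augmentation we may reroute that segment through $v$ so that a path $Q$ as above starts at $v$. Thus some hex has $v$ as a foot.

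Choose one in which the segments at $v$ have least total length. Let $x,y,z$ be their other ends, and let $T,T'$ be the other two tripods of the hex
with ends $x,y,z$. Suppose the set $I$ of internal vertices of the segments at $v$ is non-empty. Let $A$ be the set of vertices reachable from $I$ in
$J\setminus\{x,y,z\}$. If $A$ meets $T\cup T'$, then we may assume that a path, otherwise disjoint from the hex, joins a vertex $u\in I$ on the segment
to $x$ with $T\setminus\{x,y,z\}$. This path and $T\setminus x$ contain a tripod with ends $u,y,z$, and $T'$ extends through $x$ to another. This
contradicts our choice.

So $A$ misses $T\cup T'$, which has at least three vertices besides $x,y,z$ since there is no cycle of length four. As $v$ is free, $|A|\le2$. Thus $v$
is adjacent to one of $x,y,z$, and Lemma~\ref{lem:small}(a) gives $|A|=1$. But then the vertex of $A$ lies in a triangle with $v$. Hence $I=\emptyset$.
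The four segments of $T\cup T'$ at $x$ and $y$ form the required cycle $C$.
\end{proof}

\begin{lemma}\label{lem:attach}
Let $(x,y,z,C)$ be a frame at $v$. Then there is a frame $(x,y,z,C')$ in which, for a suitable numbering, $x_1$ is attached. If $y_1$ and $y_2$ are
attached in the given frame, then we can make both $x_1$ and $y_2$ attached in the new one.
\end{lemma}
\begin{proof}
We may assume that neither $x_1$ nor $x_2$ is attached. Let $s_i$ be the attached vertex of $A_i$ nearest to $x$, and let $T=s_1C_1yC_2s_2$. The set
$H=V(T\cup D)$ has at least five vertices, by the girth. Every path in $J\setminus x$ from $\{x_1,x_2\}$ to $H$ first meets $H$ in $T$.

In $J\setminus x$ there are three paths to $H$, two from $x_1$ and one from $x_2$, disjoint except for $x_1$. For otherwise a set of at most two vertices,
not containing $x_1$, meets all paths from $\{x_1,x_2\}$ to $H$. By $(*)$ this set contains $x_2$ and consists of neighbors of $x_1$, which gives a triangle.
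By augmentation we may assume that the ends of the three paths include $s_1$ and $s_2$.

Let $F$ be the union of the two paths from $x_1$. By Lemma~\ref{lem:fork}(a), $J\setminus\{x,x_1\}$ has a fork from $x_2$ to $H\cup V(F\setminus x_1)$ that
lands at the end of the third path. If its other prong ends on $F$, extend that prong along $F$, away from $x_1$, to $T$. Now each of $x_1,x_2$ is the origin
of two paths with distinct landings on $T$. There are at least three landings in all, including $s_1$ and $s_2$. Paths with different landings are disjoint
except for a common origin.

We choose two of these paths with different origins, landing at $\alpha\in V(s_1Ty)-\{s_1\}$ and $\beta\in V(s_2Ty)-\{y\}$, as follows.
\begin{itemize}
\item Suppose $y$ is a landing, of $x_j$ say. By symmetry the other landing of $x_j$ is on $A_1$. Then $s_2$ is a landing of $x_{3-j}$, and we take
$\alpha=y$ and $\beta=s_2$.
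\item Suppose not. By symmetry there is a landing $\alpha\ne s_1$ on $A_1$, and we try $\beta=s_2$. This fails only if both belong exclusively to the same
origin. Then the other origin has landings $s_1$ and one more, which can replace $\alpha$ or $\beta$.
\end{itemize}
Let $C'$ be the cycle formed by $x$, the two chosen paths, and $\alpha T\beta$. The component of $J\setminus V(C')$ containing $z$ includes $D$ and
$T\setminus V(\alpha T\beta)$. In particular $\alpha$ and $\beta$ are attached.

In the first case the second path from $x_j$ shows that $x_j$ is attached, and $y_2$ is still the neighbor of $y$ on the other path of $C'$ from $x$ to $y$.
In the second case a path landing at $s_1$ shows that its origin is attached, and the neighbors of $y$ on $C'$ are still $y_1,y_2$. In both cases we have
the required frame.
\end{proof}

\begin{lemma}\label{lem:move}
Let $(x,y,z,C)$ be a frame at $v$ in which $x_1$ is attached. Then there is a frame $(x',y',z',C')$ at $x$ or at $z$ in which both neighbors of $y'$ on $C'$
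are attached.
\end{lemma}
\begin{proof}
There is a path $M$ from $x_1$ to $A_2$ with non-empty interior in $D$. If it can be chosen through $z$, let $C'=vyC_1x_1Mzv$. The path $A_2$ and the rest
of $M$ show that $(x_1,v,x_2,C')$ is a frame at $x$ in which $y$ and $z$ are attached.

Suppose it cannot. There is a path in $D$ from $z$ that first meets $M$ at some $c\in V(M^\circ)$. By Lemma~\ref{lem:fork}(b) there are disjoint forks
$F_1,F_2$ from neighbors $z_1,z_2$ of $z$ to $V(C\cup M)$, with $F_2$ landing at $c$. The fork $F_1$ has no landing on $M\cup A_2$, as otherwise $M$ could be
chosen through $z$. So $C_1\cup F_1$ contains a path $C_1'$ from $x$ to $y$ through $z_1$, and $z_1\ne x,y$ by the girth. Let $C'=vxC_1'yv$. The connected graph
$z_2F_2c\cup(M\setminus x_1)\cup A_2$ shows that $(z_1,v,z_2,C')$ is a frame at $z$ in which $x$ and $y$ are attached.
\end{proof}

\begin{lemma}\label{lem:opposite}
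In no frame at $v$ are both $x_1$ and $y_2$ attached.
\end{lemma}
\begin{proof}
Suppose $(x,y,z,C)$ is such a frame. By Lemma~\ref{lem:full}, $J$ does not have two disjoint paths that are full for $x,y,z$. In each case that we exclude
below, we exhibit two. If a path so described ends at $x$, $y$ or $z$, that end is to be deleted.

No path of $J$ through $z$, internally disjoint from $C$, joins an end of $A_1$ to an end of $A_2$. Otherwise we could delete $z$ and append $A_1$ and $A_2$.
Let $M$ be a path from $x_1$ to $y_2$ with non-empty interior in $D$; then $z\notin V(M)$. By Lemma~\ref{lem:fork}(b) there are disjoint forks $F_1,F_2$ from
neighbors $z_1,z_2$ of $z$ to $V(C\cup M)$, with $F_2$ landing at some $c\in V(M^\circ)$. By the first sentence of this paragraph, $F_1$ does not land on $M$,
at $y_1$ or at $x_2$.

Let $R_0=z_2F_2cMy_2A_2x_2$. If all landings of $F_1$ are on $C_1$, reroute $C_1$ through $z_1$ and pair it with $R_0$. The case of $C_2$ is symmetric.
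So $F_1$ has landings $t_1\in V(A_1^\circ)$ and $t_2\in V(A_2^\circ)$. The paths
\[
R_1=x_1A_1t_1F_1t_2A_2y_2\quad\text{and}\quad R_2=x_2A_2t_2F_1t_1A_1y_1
\]
are full. If all landings of $F_2$ are on $M$, reroute $M$ through $z_2$ and pair it with $R_2$. So $F_2$ has a second landing
$t\in V(C)-\{x_1,y_2,t_1,t_2\}$. By the symmetry exchanging $x$ with $y$ and $C_1$ with $C_2$, we may assume that $t\in V(A_2)\cup\{x\}$. If $t=x$, pair
$xF_2cMy_2$ with $R_2$. If $t$ is on $t_2A_2y_2$, pair $x_1McF_2tA_2y_2$ with $R_2$. Hence $t$ is on $x_2A_2t_2$.

Apply Lemma~\ref{lem:fork}(a) in $J\setminus\{y,y_2\}$ to obtain a fork from $y_1$ to
\[
\bigl(V(C\cup M\cup F_1\cup F_2)-V(t_1C_1y)-\{y_2\}\bigr)\cup\{t_1,z\}
\]
that lands at $t_1$. We shall not use $D$ again, so we may replace $t_1A_1y_1$ by the prong to $t_1$. Let $W$ be the other prong and $w$ its landing.
The following table gives two disjoint full paths in all but one case.
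\begin{center}\small
\begin{tabular}{l|l|l}
position of $w$ & first path & second path\\ \hline
$xC_1t_1$ & $xC_1wWy_1A_1t_1F_1z_1$ & $R_0$\\
$F_1^\circ$ & $x_1A_1y_1WwF_1z_1$ & $R_0$\\
$z$ & $x_1A_1y_1Wz$ & $R_0$\\
$z_2F_2c$ & $x_2A_2tF_2wWy_1$ & $R_1$\\
$M^\circ$ & $x_2A_2tF_2cMwWy_1$ & $R_1$\\
$(tA_2y_2)^\circ$ & $x_1A_1t_1F_1t_2A_2wWy_1$ & $x_2A_2tF_2cMy_2$\\
$x_2A_2t\setminus t$ & $x_2A_2wWy_1A_1t_1F_1z_1$ & $z_2F_2tA_2y_2Mx_1$
\end{tabular}
\end{center}
Thus $w$ is on $z_2F_2t\setminus z_2$. The four paths
\begin{align*}
Z_1&=y_1A_1t_1F_1z_1, & Z_2&=z_1F_1t_2A_2y_2,\\
Z_3&=y_2McF_2z_2, & Z_4&=z_2F_2wWy_1
\end{align*}
form a cycle $Z$. The path $P=t_1A_1x_1Mc$ joins $Z_1^\circ$ to $Z_3^\circ$, and the path $x_2A_2tF_2w$ meets $Z\cup P$ only in $w$. If $x_2=w$, pair $Z_4$
with $R_1$. So $x_2\ne w$, and by Lemma~\ref{lem:fork}(a) there is a fork $P'$ in $J\setminus\{x,x_1\}$ from $x_2$ to $(V(Z\cup P)-\{x_1\})\cup\{y,z\}$ with
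landings $w$ and $w'$, say.

If $w'\in V(Z_4)\cup\{y,z\}$, then $P'\cup Z_4$ contains a full path disjoint from $R_1$. Suppose $w'$ is on $Z_1\cup Z_3\cup P$ and not on $Z_4$. By symmetry
it is on $Z_1\cup t_1Px_1$. Go from $x_2$ along $P'$ to $w'$, then through $t_1Px_1\cup Z_1$ to $z_1$, and then along $Z_2$. Pair this path with
$x_1PcZ_3z_2Z_4y_1$. We conclude that $w'$ is on $Z_2^\circ$.

Consequently $J\setminus\{x,y,z\}$ contains tripods $T_1,T_2,T_3,T_4$, disjoint except for common ends, whose sets of ends are, respectively,
\[
\{x_1,y_1,z_1\},\quad\{x_2,y_2,z_1\},\quad\{x_1,y_2,z_2\},\quad\{x_2,y_1,z_2\}.
\]
Let $H$ be their union together with the nine edges $vx,vy,vz,xx_i,yy_i,zz_i$ $(i=1,2)$; it is a subdivision of the Heawood graph. Let $p_i$ be the center of
$T_i$, and choose the tripods so that the path $L=p_1T_1x_1T_3p_3$ is shortest. Exchanging $y_1,z_1$ with $y_2,z_2$ is a symmetry that swaps $T_1$ with $T_3$ and
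$T_2$ with $T_4$. Exchanging $y,y_i$ with $z,z_i$ is a symmetry that fixes $T_1,T_3$ and swaps $T_2$ with $T_4$.

If $p_1x_1$ is an edge of $L$, then the path $p_1x_1xvyy_1$ and the four paths
\[
p_1T_1y_1,\qquad p_1T_1z_1zv,\qquad x_1T_3y_2y,\qquad xx_2T_4y_1
\]
form a compact hex. So by the first symmetry, $L^\circ\setminus x_1$ contains two neighbors of $x_1$. They are non-adjacent. Since $v$ is free,
Lemma~\ref{lem:small}(a) shows that $\{x_1,p_1,p_3\}$ does not separate $L^\circ\setminus x_1$ from the rest of $H\setminus v$ in $J$. Hence $J$ has a path $Q$
from a vertex $u$ of $L^\circ\setminus x_1$ to a vertex $u'$ of $H\setminus V(L)$, otherwise disjoint from $H$. We may assume that $u\in V(T_1)$.

If $u'\in V(T_1)$, then replacing $p_1T_1u'$ by $Q$ moves the center of $T_1$ to $u$ and shortens $L$. If $u'\in\{x,x_2\}$, pair $u'QuT_1z_1T_2y_2$ with
$x_1T_3z_2T_4y_1$. Otherwise, by the second symmetry, we may assume that $u'=y$, or $u'$ is on $T_2\setminus\{x_2,z_1\}$, or $u'$ is on $p_3T_3y_2\setminus p_3$.
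In the last two cases extend $Q$ within the indicated subgraph to $y_2$. Then $z_2T_3x_1T_1u\cup Q$ and $x_2T_4y_1T_1z_1$ are disjoint full paths. This is the
final contradiction.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{sec:proof}

We restrict the short cycles of a counterexample in several steps.

\begin{lemma}\label{lem:noC4}
No counterexample has a cycle of length four.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample and $Q$ a cycle of length four in it. Every set of at least two vertices disjoint from $Q$ has at least four neighbors. Otherwise some
vertex of $Q$ would be adjacent to precisely the other three, and so would have degree three and lie in a triangle. If $Q$ has at most one chord, apply
Theorem~\ref{thm:2paths} after deleting the chord. Since the chord could be drawn outside the disc, there is a cross on $Q$.

If $V(Q)$ is a clique, then there is a cross on one of the three cycles with vertex set $V(Q)$. Indeed, if $G\setminus V(Q)$ has an edge, Menger's theorem gives
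disjoint forks from its ends to $V(Q)$. If not, every vertex outside $Q$ is adjacent to all of $V(Q)$, and there are at least two such vertices.

Next we show that no vertex $w$ of degree four has a cycle $s\ell tm$ on its neighbors. Suppose first that such a cycle has a chord, say $st$. Every component of
$G\setminus\{w,s,\ell,t,m\}$ is adjacent to all of $s,\ell,t,m$, for otherwise it would be a vertex of degree three in a triangle. So there is a cross
$(L_0,\ell wm)$. By Lemma~\ref{lem:cross}, one of these components contains a common neighbor of $s$ and $\ell$, and hence a full path for $s,\ell,m$. This path,
$w$ and $t$ contradict Lemma~\ref{lem:full}. If the cycle has no chord, then Theorem~\ref{thm:2paths} gives a cross $(L_0,L')$ in $G\setminus w$, since $w$ could be
drawn outside the disc. Take $L$ as in Lemma~\ref{lem:cross}; it avoids $w\in K(L_0)$. Then $w$, $L^\circ$ and $L'\setminus\ell$ are full for $s,\ell,t$, again a
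contradiction.

Outcome (ii) of Lemma~\ref{lem:cross} never occurs. For suppose it does. By the previous paragraph applied to $u$, the vertex $c$ is not adjacent to $\ell$. So
$c\ne t$, and $c$ is not adjacent to $s$. Hence there is a cross on $usu'c$. Apply Lemma~\ref{lem:cross} to it, with $u$ in the role of $s$. The only neighbor of $u$
off this cycle is $\ell$, so (ii) fails, and (i) fails because $\ell$ is not adjacent to $c$.

Finally, choose a cycle $s\ell tm$ and a cross $(L_0,L')$ on it with $|K(L_0)|$ maximum. Take $L$ and $u$ as in Lemma~\ref{lem:cross}(i). We have $L\ne sut$, since
otherwise $u$ has degree four and a cycle on its neighbors. Thus $(L\setminus s,L')$ is a cross on $u\ell tm$, and $K(L\setminus s)\supseteq K(L_0)\cup\{s\}$,
a contradiction.
\end{proof}

\begin{lemma}\label{lem:girth}
No counterexample has girth at least five.
\end{lemma}
\begin{proof}
Suppose one does. By Lemmas~\ref{lem:free} and~\ref{lem:claw} there is a frame $(x,y,z,C)$ at a vertex $v$ such that $v$, $x$ and $z$ are free. By
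Lemma~\ref{lem:attach} we may assume that $x_1$ is attached. Lemma~\ref{lem:move} gives a frame at a free vertex to which the second assertion of
Lemma~\ref{lem:attach} applies. The resulting frame contradicts Lemma~\ref{lem:opposite}.
\end{proof}

A \emph{joint} is a vertex of degree four that lies in two triangles.

\begin{lemma}\label{lem:delete}
Let $abc$ be a triangle in a counterexample $G$, where $a$ and $b$ are not joints. If $G\setminus ab$ is not internally $4$-connected, then it has a separation
$(A,S,B)$ with $a\in A$, $b\in B$, $c\in S$, $|S|=3$ and $|A|,|B|\ge4$.
\end{lemma}
\begin{proof}
The graph $G\setminus ab$ has minimum degree at least three and no vertex of degree three in a triangle. So it has a separation $(A,S,B)$ with $|S|\le3$ and
$|A|,|B|\ge2$. This is not a separation of $G$, so we may assume that $a\in A$, $b\in B$ and $c\in S$. By Lemma~\ref{lem:noC4} we may apply
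Lemma~\ref{lem:small}(a) in $G$. If $|A|=2$, it says that $a$ has degree three. If $|A|=3$, then applied to $A-\{a\}$ it says that $S\cup\{a\}$ is stable.
Both are false, so $|A|\ge4$, and similarly $|B|\ge4$. Since $N(A-\{a\})\subseteq S\cup\{a\}$, we have $|S|=3$.
\end{proof}

\begin{lemma}\label{lem:joint}
In a counterexample $G$ with as few edges as possible, every triangle contains a joint.
\end{lemma}
\begin{proof}
Let $abc$ be a triangle with no joint. Suppose neither $G\setminus ab$ nor $G\setminus ac$ is internally $4$-connected. Take separations $(A,S,B)$ and
$(A',S',B')$ of these graphs as in Lemma~\ref{lem:delete}, with $a\in A\cap A'$. For $(P,Q)\ne(A,A')$ the set $P\cap Q$ avoids $a,b,c$, and so it has at most one
vertex if $|S_{PQ}|\le3$. By~\eqref{eq:corner} and symmetry we may assume that $|S_{AB'}|\le3$. If also $|S_{BB'}|\le3$, then $|S\cap B'|\le1$ and $|B'|\le3$,
which is false. Hence $|S_{AA'}|\le2$ and $|S'\cap A|\le1$, so $|A\cap A'|\ge2$. But $(A\cap A')-\{a\}$ has at most three neighbors, and so $|A\cap A'|=2$.
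As $N(A\cap A')\subseteq S_{AA'}\cup\{b,c\}$, Lemma~\ref{lem:small}(a) says that $a$ has degree three, a contradiction.

The same argument applies to every pair of edges of the triangle. So we may assume that both $G\setminus ab$ and $G\setminus ac$ are internally $4$-connected.
By minimality they are planar. Since $G$ is internally $4$-connected and has no cycle of length four, $G\setminus a$ arises from a $3$-connected graph by
subdividing some edges once, each subdividing vertex being a neighbor of $a$. By Whitney's theorem its face boundaries do not depend on the drawing.

One face is incident with all of $N(a)-\{b\}$, and one with all of $N(a)-\{c\}$. They are distinct, because $G$ is non-planar. So $N(a)-\{b,c\}$, which has at least
two members, lies on a single edge or subdivided edge. In particular $a$ is adjacent to an end of it. A subdividing vertex would thus have degree three and lie in a
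triangle of $G$. Hence $N(a)-\{b,c\}$ consists of two adjacent vertices, and $a$ is a joint, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Suppose $G$ is a counterexample with as few edges as possible. By Lemma~\ref{lem:noC4} its triangles are edge-disjoint. Form $G^+$ by replacing the edges of each
triangle with a \emph{new} vertex adjacent to its three vertices; the vertices of $G$ are \emph{old}. In $G^+$ each joint has degree two and both its neighbors are
new. All other vertices have degree at least three. Let $G^*$ be obtained from $G^+$ by suppressing the joints. It is non-planar, since a planar drawing of $G^+$
would give one of $G$.

Every cycle of $G^+$ has at least five old vertices, because $G$ has no cycle of length four and each edge of $G$ is in at most one triangle. Such a cycle also has at
least as many new vertices as joints. Hence $G^*$ is simple and has girth at least five.

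We claim that $G^*$ is internally $4$-connected. By Lemma~\ref{lem:small} and the degree bound, it suffices to show that $\min(|A|,|B|)\le4$ for every separation
$(A,S,B)$ of $G^*$ with $|S|\le3$. Distribute the joints between $A$ and $B$ to obtain a separation of $G^+$. A new vertex in $S$ has at most one neighbor in one of
$A,B$. Move it to the other of these two sets, and move that neighbor, if any, to $S$. After at most three such steps, $S$ consists of at most three old vertices, and
the old vertices give a separation of $G$. So we may assume that $A$ now has at most one old vertex. If it has one, then that vertex has degree three in $G$ and $S$ is
stable in $G$, so $A$ has no new vertex. If it has none, then it has at most one new vertex. Thus originally $|A|\le4$, as claimed.

By Lemma~\ref{lem:girth}, $G^*$ has a compact hex. Let $H$ be the corresponding hex of $G^+$, and call the five segments that correspond to the tree \emph{tree segments}.
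Each is an edge, or a path of length two through a joint between two new feet. Let $\Gamma$ be the graph on the new feet whose edges are the segments of length two
between them. Choose a maximal spanning forest $\Phi$ of $\Gamma$ that includes all tree segments of length two. Call a component of $\Phi$ \emph{closed} if every segment
that has an end in it and is not an edge of $\Phi$ has length one.

Suppose no component is closed. In each component choose a root $\rho$ incident with a segment of length at least two that is not in $\Phi$, and let $f(\rho)$ be the
neighbor of $\rho$ on that segment. For every other new foot $\tau$, let $f(\tau)$ be the middle vertex of the segment leading from $\tau$ towards its root in $\Phi$.
The vertices $f(\tau)$, as $\tau$ ranges over all new feet, are distinct old vertices and are not feet. Contract each edge $\tau f(\tau)$ into $f(\tau)$, and suppress the
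remaining new vertices of $H$. This gives a hex of $G$ in which all five tree segments are edges, a contradiction.

So some component is closed. The segments leaving it are edges to old feet, so it corresponds to an induced subtree of $K_{3,3}$, that is, to a star. It has at most two
vertices, since otherwise two of its leaves would have two common neighbors in $G^+$. It has more than one by Lemma~\ref{lem:joint}, since no foot is a joint. Thus it
consists of two new vertices, corresponding to triangles $hab$ and $hcd$, where $a,b,c,d$ are feet. There is no edge of $G$ between $\{a,b\}$ and $\{c,d\}$, by
Lemma~\ref{lem:noC4}. Therefore the segment through $h$ is a tree segment, and $h$ is a joint. The remaining four segments give a cycle $C$ of $G\setminus h$ through
$a,c,b,d$ in this order.

Suppose $G\setminus ab$ is not internally $4$-connected, and take $(A,S,B)$ as in Lemma~\ref{lem:delete}, with $h\in S$. As $c$ and $d$ are adjacent, we may assume that
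neither is in $A$. Then $N(A-\{a\})\subseteq(S-\{h\})\cup\{a\}$, which is impossible. So $G\setminus ab$ is internally $4$-connected, and hence planar by minimality.
In a planar drawing the cycle $C$ forces the edges $ha,hc,hb,hd$ to occur around $h$ in this cyclic order. The triangle $hcd$ therefore separates $a$ from $b$ in
$G\setminus ab$. But an internally $4$-connected graph has no separating triangle. This contradiction completes the proof.
\end{proof}

\end{document}
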